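\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newtheorem*{theorem}{Theorem}
\newtheorem*{straight}{Straightening}
\newtheorem*{transv}{Transversality}
\newtheorem*{lemma}{Lemma}

\title{An explicit hyperbolic sextic in $\PP^3(\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We write down the equation of a sextic surface containing no entire curve. This proves a theorem of Duval without any deformation argument.
\end{abstract}

\maketitle

Non-constant holomorphic maps defined on $\C$ are called \emph{entire curves}, and a subset of $\PP^3$ that receives none is \emph{hyperbolic}. Kobayashi's conjecture predicts this property for general surfaces from degree $5$ on, but it is known only in much higher degrees (see \cite{DE}, \cite{XZ}). The lowest degree in which an example is known is $6$, by a theorem of J.~Duval \cite{D1}. C.~Ciliberto and M.~Zaidenberg reproved it by deforming a scroll \cite{CZ}. The simplest proof I know is Duval's second one \cite{D2}, which deforms six planes. It starts from Green's theorem on the complement of five lines and runs an induction over the fifteen double lines, each step requiring a limit argument and a new, unspecified, small parameter. We show here that one can instead write down a sextic and check it directly.

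\begin{theorem}
Let $\alpha,\beta,\gamma\in\C$ be algebraically independent over $\Q$, and let $q=z^2-y^2+w(\alpha x+\beta y+\gamma w)$. Then the sextic $S\subset\PP^3$ with equation
\[
(x^3+y^3+3xq)^2+4q^3=w^6
\]
is hyperbolic.
\end{theorem}

By the Lindemann--Weierstrass theorem one may take $e$, $e^{\sqrt2}$, $e^{\sqrt3}$ for $\alpha,\beta,\gamma$. The surface $S$ is singular. Since hyperbolicity is an open condition \cite{B}, the smooth sextics close to $S$ are hyperbolic too.

The point is that $S$ is birationally a double cover of a torus. An entire curve in $S$ with bounded derivative projects to a straight line of this torus, and the line can nowhere cross the branch curve transversally. A dense line obviously does so, and a closed one does so by a count of parameters. The proof needs no degeneration, no hyperbolic complement and no induction, and it uses Brody's lemma once.

The reduction to straight lines in a torus goes back to M.~Green \cite{Gre}, and C.~Grant applied it to covers of abelian surfaces \cite{Gra}. Far deeper results on such covers, not needed here, are in \cite{NWY}. B.~Shiffman and M.~Zaidenberg obtained hyperbolic octics by deforming singular abelian surfaces \cite{SZ}. Our equation is modelled on the plane sextics with eight cusps. These are sums of a square and a cube in several ways, so that their cyclic covers of degree six map to a product of elliptic curves (see H.~Tokunaga \cite{T} and A.~Degtyarev \cite{Deg}).

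\medskip

We turn to the proof. It rests on two classical facts. The first is Brody's lemma \cite{B}:

\emph{if a surface in $\PP^3$ contains an entire curve, it contains one whose derivative is bounded in the Fubini--Study metric.}

The second is Picard's theorem:

\emph{an irreducible algebraic curve of geometric genus at least $2$ contains no entire curve.}

\medskip

We also need two standard remarks, which we prove for completeness.

\begin{straight}
Let $f$ be an entire curve in $\PP^3$ with bounded derivative, and $R$ a rational map to $\PP^2$ defined at some point of $f(\C)$. If $R\circ f$ takes its values in a smooth cubic $E\simeq\C/\Lambda$, then its lift $\zeta:\C\to\C$ is affine.
\end{straight}

Indeed, let $T_f(r)=\int_1^r\frac{d\rho}{\rho}\int_{|t|<\rho}f^*\omega$, where $\omega$ is the Fubini--Study form. By hypothesis $T_f(r)=O(r^2)$. By Jensen's formula, $T_f(r)$ is, up to a constant, the mean of $\log\|\tilde f\|$ on $|t|=r$, for a zero-free lift $\tilde f$ to $\C^4$. If $R$ is given by forms of degree $d$, it follows that $T_{R\circ f}\le d\,T_f+O(1)$, since removing common zeros can only lower the mean. On $E$ the form $\omega$ is comparable to the flat area form, so
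\[
\int_{|t|<r}|\zeta'|^2=O\bigl(T_{R\circ f}(2r)\bigr)=O(r^2).
\]
The mean value inequality on the disc of centre $t$ and radius $|t|$ shows that $\zeta'$ is bounded, hence constant. \hfill$\square$

\begin{transv}
Let $C\subset\C^3$ be an irreducible algebraic curve of degree at least $3$. The planes that cut $C$ transversally at no smooth point form a constructible set of dimension at most $1$.
\end{transv}

Otherwise this set contains an embedded bidisc of planes $(\ell_s=0)$, $s=(s_1,s_2)$. After shrinking it, we may assume that none contains $C$ and that their intersection points with the projective closure $\overline C$ vary holomorphically. Let $P(s)\in\C^4$ represent one of these points. Either it is fixed, or it is in general a smooth point of $C$, and then the plane is tangent there. In both cases $\ell_s(\partial_iP)=0$, and differentiating $\ell_s(P)=0$ gives $(\partial_i\ell_s)(P)=0$. The forms $\ell_s,\partial_1\ell_s,\partial_2\ell_s$ are independent, so each of our planes meets $\overline C$ at a single point.

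If this point is fixed, our planes fill an open subset of the planes through it. But a general such plane meets $\overline C$ elsewhere, since $C$ is not a line. If the point moves, our general plane has contact of order $\deg C\ge3$ at a general point of $C$. It is then the osculating plane, which depends on one parameter only. Both cases are impossible. \hfill$\square$

\medskip

We now exhibit the torus. On $\C^3$, with coordinates $x,y,u$, put
\[
h=x^2-xy+y^2,\qquad b=x^3+y^3+3xu=3xu+(x+y)h,
\]
\[
c=(x-2y)u+(x-y)h,\qquad u'=u+h,\qquad b'=i\sqrt3\,c.
\]
Let $Y$ be the surface $b^2+4u^3=1$. Let $E$ be the smooth projective cubic with the same equation in the variables $(u,b)$, and let $A=E\times E$.

\begin{lemma}
The map $\pi=\bigl((u,b),(u',b')\bigr)$ sends $Y$ to $A$. It has finite fibres and is birational.
\end{lemma}

Expand $b^2+3c^2$ in $u$ and $h$. The coefficients of $u^2$, $uh$, $h^2$ are
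\[
9x^2+3(x-2y)^2=12h,\qquad 6x(x+y)+6(x-2y)(x-y)=12h,
\]
\[
(x+y)^2+3(x-y)^2=4h.
\]
So $b^2+3c^2=4(u'^3-u^3)$, that is, $b'^2+4u'^3=b^2+4u^3$. Thus $\pi(Y)\subset A$.

On a fibre, $u,b,h,c$ are constant. The point $(x,y)$ then lies on the conic $h=\mathrm{const}$ and on the cubic $y^3=b-3ux-x^3$. This cubic is irreducible: its right side is not a cube, because $(u,b)\ne(0,0)$. So the fibre is finite. Moreover the formulas for $b$ and $c$ become a linear system in $x,y$, with determinant $-2(u^2+uu'+u'^2)$. So $\pi$ is injective above a dense Zariski open subset of $A$. As $Y$ has pure dimension $2$, it is irreducible and $\pi$ is birational. \hfill$\square$

\medskip

In particular $Y$ contains no rational curve. In the chart $w=1$, the map $(x,y,z)\mapsto(x,y,q)$ presents $S$ as the double cover of $Y$ given by
\[
z^2=\varphi,\qquad\text{where}\quad \varphi=u+y^2-\alpha x-\beta y-\gamma .
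\]
From now on we use $(x,y,u+y^2)$ as coordinates on $\C^3$, so that $\Pi=(\varphi=0)$ is a plane.

\bigskip
\noindent\textbf{Exclusion of entire curves}
\medskip

Suppose that $S$ contains an entire curve $f$. By Brody's lemma we may assume that its derivative is bounded.

We first check that $f$ does not lie in the plane $w=0$. There $q=z^2-y^2$, and the equation of $S$ reads $b^2+4q^3=0$ with $b=x^3+y^3+3xq$. Only finitely many points satisfy $q=0$. At the others put $\tau=b/2q$, so that $q=-\tau^2$ and $b=-2\tau^3$. Then $f$ lifts to the curve
\[
y^3=-(x-\tau)^2(x+2\tau),\qquad z^2=y^2-\tau^2 .
\]
The first equation defines an irreducible plane cubic. The lines $y=\pm\tau$ cut it at six distinct points, given by $\tau=1$ and $x^3-3x+2\pm1=0$. Our curve is therefore a double cover of the cubic with six branch points. Its genus is at least $2$, which contradicts Picard's theorem.

So $f$ is given by meromorphic functions $x,y,z$ in the chart $w=1$. Project it to $Y$ and then to $A$. Both projections have finite fibres, so we obtain a non-constant map, which extends holomorphically to $g:\C\to A$. By straightening, both components of $g$ are affine. Thus $g$ parametrizes a straight line of $A$, of some slope $\mu\in\C\cup\{\infty\}$. Since $E$ has the automorphism $u\mapsto ju$, where $j=e^{2i\pi/3}$, we may write $E=\C/\Lambda$ with $\Lambda=\Z[j]$. There are two cases.

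\medskip

\emph{The slope lies in $\Q(j)\cup\{\infty\}$.} Then the line lies in a fibre of a non-zero homomorphism $A\to E$, namely $(\zeta_1,\zeta_2)\mapsto m\zeta_1+n\zeta_2$ with $m,n\in\Z[j]$. This homomorphism and $\pi$ are defined over $\overline\Q$. The fibre is specified by one point of $E$, so it is defined over an algebraically closed field $K$ of transcendence degree at most $1$. The projection of $f$ to $Y$ lies in an irreducible component $C$ of the preimage of this fibre, and $C$ is a curve defined over $K$. It is not rational, so its genus is at least $1$ and its degree at least $3$.

The planes nowhere transversal to $C$ form a set of dimension at most $1$, defined over $K$. The coefficients of such a plane therefore have transcendence degree at most $2$ over $\Q$, and $\Pi$ is not one of them. Hence $\varphi$ has a simple zero at a smooth point of $C$. The curve $z^2=\varphi$ above $C$ is then an irreducible ramified double cover of $C$, of genus at least $2$ by the Riemann--Hurwitz formula. It contains $f$, which again contradicts Picard's theorem.

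\medskip

\emph{The slope does not lie in $\Q(j)\cup\{\infty\}$.} The subgroup $\Lambda+\mu\Lambda$ of $\C$ has rank $4$, so it is not discrete. It is stable under multiplication by $j$, so it is dense. Every line of slope $\mu$ is therefore dense in $A$.

Let $U\subset A$ be a dense Zariski open set, defined over $\overline\Q$, above which $\pi$ is an isomorphism. We view $\varphi$ as a regular function on $U$, so that $\varphi\circ g=z^2$ on $g^{-1}(U)$. The function $\varphi+\gamma$ is defined over $\overline\Q(\alpha,\beta)$, and it is not constant since $Y$ is not a plane. Its finitely many critical or omitted values are algebraic over that field, so $\gamma$ is not among them. Thus $\Gamma=(\varphi=0)$ is a non-empty algebraic curve in $U$, along which $d\varphi\ne0$.

If $\Gamma$ had slope $\mu$ at every point, its closure would contain a whole line of slope $\mu$, which is impossible because such a line is dense. So the line of slope $\mu$ through some point $P\in\Gamma$ is transversal to $\Gamma$ there. By the implicit function theorem, every line of slope $\mu$ passing close enough to $P$ also crosses $\Gamma$ transversally. By density this applies to $g$. Hence $\varphi\circ g=z^2$ has a simple zero, which is absurd. \hfill$\square$

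\end{document}
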